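\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\En}{\mathcal E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[A balanced excited random walk with heavy tails]
{Recurrence and transience of a balanced excited random walk
with heavy-tailed first departures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A walk on $\ZZ$ jumps according to a symmetric law $\mu$ when it leaves a
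site for the first time, and moves to a uniformly chosen neighbor when it
leaves that site again. We prove that the walk is recurrent if $\mu$ is a
discrete Cauchy law. This answers a question of Benjamini studied by
Raimond and Schapira. Whenever the tail of $\mu$ is regularly varying with
negative index, we prove that the walk is recurrent or transient together
with the ordinary random walk with steps $\mu$, including every borderline
case. For Cauchy jumps, both the range and the maximal displacement at
time $n$ are of order $\sqrt n$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}

Let $\mu$ be a symmetric probability measure on $\ZZ$. We study the walk
$X=(X_t)_{t\ge0}$, started at $0$, whose increment has law $\mu$ when it
leaves a site for the first time and is uniform on $\{-1,1\}$ when it
leaves a site that it has left before. Benjamini asked whether $X$ is
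recurrent when $\mu$ is a discrete Cauchy law, such as
$\mu(x)=c/(1+x^2)$. Each of the two step laws then generates a recurrent
walk. This alone decides nothing, since switching among finitely many
centered laws can drive a walk on the line to $+\infty$ \cite{DKL}.

The question led to the work of Raimond and Schapira \cite{RS}, cited in
\cite{BKS} as joint with Kesten. They studied recurrence and the weak law
of large numbers for walks of this kind, and left the recurrence of
Benjamini's walk undecided. Davis and Peterson \cite{DP} later treated
first steps with a finite mean $\delta\ge0$ and a positive chance of being
negative. They proved recurrence for $\delta\le1$ and transience for
$\delta>1$. Thus $X$ is recurrent when $\mu$ is integrable, a hypothesis
that just fails for the Cauchy law. As far as we know, neither the Cauchy
case nor the location of the transition to transience has been determined.

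The walk $X$ is a one-dimensional member of the family of balanced excited
random walks of Benjamini, Kozma and Schapira \cite{BKS}. Planar members of
this family are studied in \cite{AHR,Qin}. In dimension three, transience
was proved for $M(3,1,2)$ by Peres, Schapira and Sousi \cite{PSS} and for
$M(3,2,1)$ by Peres and Qin \cite{PQ}. Between two discoveries, the walk
$M(3,2,1)$ moves inside an interval of visited sites until it finds a way
out, and so does $X$. Peres and Qin bounded the duration of this motion by
combining an occupation identity with Fourier inversion. That method is the
main tool of the present paper.

\subsection{Main results}

We call $X$ \emph{recurrent} if almost surely it visits every site
infinitely often, and \emph{transient} if almost surely it visits every
site finitely often. Let $Y$ have law $\mu$, let $(S_j)_{j\ge0}$ be the
ordinary random walk with steps $\mu$, and put
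\[
 V(r):=\EE\min(Y^2,r^2).
\]
Our first theorem makes no regularity assumption on $\mu$.

\begin{theorem}\label{thm:cauchy}
If $\liminf_{r\to\infty}V(r)/r<\infty$, then $X$ is recurrent. In
particular, $X$ is recurrent whenever $\PP(|Y|>r)=O(1/r)$, and hence when
$\mu$ is a discrete Cauchy law.
\end{theorem}

Some laws with heavier tails still generate recurrent walks. The second
theorem finds the exact threshold.

\begin{theorem}\label{thm:criterion}
Suppose that $\PP(|Y|>r)$ is regularly varying with index $-\alpha$, where
$\alpha>0$. Then $X$ is recurrent if
\begin{equation}\label{eq:criterion}
 \sum_{r=1}^\infty\frac1{V(r)}=\infty,
\end{equation}
and transient otherwise. Equivalently, $X$ is recurrent if $S$ is
recurrent and transient if $S$ is transient.
\end{theorem}

Thus $X$ is recurrent for $\alpha>1$ and transient for $\alpha<1$. Both
behaviors occur for $\alpha=1$. For example, if
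$\PP(|Y|>r)\sim(\log r)^b/r$, then $X$ is recurrent exactly when $b\le1$.
The hypothesis concerns only the tail, so $\mu$ may be supported on a
sparse set. We do not know whether $X$ and $S$ have the same type for every
symmetric law. Our results leave out laws with irregular tails for which
$V(r)/r\to\infty$.

Let $R_t:=|\{X_0,\ldots,X_{t-1}\}|$. Although $n$ Cauchy jumps cover a
distance of order $n$, Benjamini's walk lives on the diffusive scale.

\begin{proposition}\label{prop:range}
If $V(r)=O(r)$, then the sequences
\[
 \frac{R_n}{\sqrt n},\qquad \frac{\sqrt n}{R_n},\qquad
 \frac1{\sqrt n}\max_{t\le n}|X_t|
\]
are tight.
\end{proposition}

\subsection{Why the return visits cannot be ignored}

Each site supplies at most one jump of law $\mu$. When the jumps begin to
crowd into a region, long intervals of visited sites form, and the
nearest-neighbor steps must carry the walk out of them. Proposition
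\ref{prop:range} shows that for Cauchy jumps these steps occupy almost all
of the time. So $X$ is not a small perturbation of $S$.

Consider an interval of $\lambda$ visited sites. On the scale $\lambda$,
the jump from each site has variance about $V(\lambda)$, while the
nearest-neighbor steps from a site have total variance equal to their
number. To neglect these steps, we must show that this number is
$o(V(\lambda))$. The interval can be entered about $\lambda$ times, and
each entrance can produce about $\lambda$ visits to a given site.
Estimating the entrances separately therefore gives only $\lambda^2$. In
the borderline cases of Theorem \ref{thm:criterion}, $V(\lambda)$ exceeds
$\lambda$ by a factor that may grow arbitrarily slowly. Proposition
\ref{prop:interval} gives the bound $\sqrt{\lambda V(\lambda)}$, which is
$o(V(\lambda))$ whenever $V(\lambda)/\lambda\to\infty$. It is essential
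that no power of $\log\lambda$ is lost here.

\subsection{Outline of the proof}

We build the walks from all starting points using one family of
instructions. No walk visits $x$ more often than the walk started at $x$
does. If $X$ is transient, its local times are therefore dominated by a
finite stationary field. Under the hypothesis of Theorem
\ref{thm:cauchy}, this makes the nearest-neighbor steps negligible up to
the exit from $[-2r,2r]$. But with probability bounded away from zero, the
first $10r$ jumps have all their partial sums in $[-r,r]$. The walk would
then discover more sites than the interval contains.

For Theorem \ref{thm:criterion} we may assume that
$g_m:=2^m/V(2^m)\to0$. The number $g_m$ is the contribution of the scale
$2^m$ to the Green function of $S$. We stop $X$ when it creates a visited
interval that is too long for its distance from the origin. Until that
time, the method of \cite{PQ} bounds the number of nearest-neighbor steps
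at each site. The density of visited sites on one scale then differs from
the density on another by a small error and a martingale, whose variance is
controlled by the sum of $g_m$ over the intermediate scales. It follows that
a long interval is unlikely to appear unless the density around the origin
is close to one on some large scale. If $\sum g_m<\infty$, these densities
stay small, and $X$ is transient. If $\sum g_m=\infty$, transience would
keep them away from one, and the same comparison would then force an
impossibly large density.

Section \ref{sec:prelim} contains the construction and the estimates for
$S$. Section \ref{sec:occupation} bounds the occupation times, and Section
\ref{sec:density} compares densities on different scales. The main results
are deduced in Section \ref{sec:proofs}.

\section{Notation and preliminary estimates}\label{sec:prelim}

\subsection{The process and basic estimates}

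The letters $c,C$ stand for positive constants whose values can vary. They
may depend on $\mu$, on a fixed moment order, and on the parameters $\eta$
and $\varphi$ introduced below. We write $\ip fg=\sum_xf(x)g(x)$. For a
random variable, $\|\cdot\|_p$ is the $L^p(\PP)$ norm.

Take independent \emph{instructions} $\sigma(x,i)$, for $x\in\ZZ$ and
$i\ge1$, where $\sigma(x,1)$ has law $\mu$ and $\sigma(x,i)$ is uniform on
$\{-1,1\}$ for $i\ge2$. The \emph{walk from $y$} starts at $y$ and moves by
$\sigma(x,i)$ on its $i$th departure from $x$. An increment equal to zero
counts as a departure. The walk from $0$ is $X$. Almost surely, both signs
occur infinitely often at every site. Hence a walker that reads the
instructions in order leaves every finite set, even if finitely many
instructions were discarded beforehand. For the same reason, a walker that
visits one site infinitely often visits all sites infinitely often.

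Following \cite{PQ}, we call a site \emph{consumed} at time $t$ if it
belongs to $\{X_0,\ldots,X_{t-1}\}$. The increments of $X$ at first
departures are independent with law $\mu$, and we take $S_j$ to be the sum
of the first $j$ of them. Then
\begin{equation}\label{eq:decomposition}
 X_t=S_{R_t}+Z_t,
\end{equation}
where $Z_t$ is a simple random walk observed after $T_t:=t-R_t$ steps. Both
$Z_t$ and $Z_t^2-T_t$ are martingales. Put
$\zeta_r:=\inf\{t:|X_t|>r\}$. This time has an exponential tail. Indeed,
there are at most $2r+1$ first departures before $\zeta_r$, and from any
state the next $2r+1$ steps include a first departure or an exit with
probability at least $2^{-2r-1}$.

Let $\ell^y(x)$ be the total number of visits to $x$ by the walk from $y$,
and put $w(x):=\ell^x(x)$. The field $w$ is stationary and ergodic. Part
(a) of the next lemma can be read off from Wilson's cycle popping
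\cite{Wilson}. We prove it by the least action argument for abelian
networks \cite{BL}. Similar arguments appear in \cite{AH} for rotor walks
and in \cite{AHR} for a balanced excited walk.

\begin{lemma}\label{lem:domination}
\begin{enumerate}
\item[(a)] Almost surely, $\ell^y(x)\le w(x)$ for all $x,y\in\ZZ$.
\item[(b)] Either $X$ is recurrent, or $w$ is almost surely finite and $X$
is transient.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), we may assume that $y\ne x$ and $k:=w(x)<\infty$. Suppose that the
walk from $y$ visits $x$ at least $k+1$ times, and let $B$ be a finite set
containing its path up to the $(k+1)$st visit. Run the walk from $x$ until
it leaves $B$. Then start a second walker at $y$, let it read the
instructions not yet used, and stop it when it leaves $B$ or reaches $x$.
Let $f(z)$ be the number of instructions read at $z$ in the two runs. Let
$e(z)$ be the number of instructions read, at any site, that point to $z$.
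For $z\in B\setminus\{x\}$ we have $e(z)+\ind_{\{z=y\}}=f(z)$. The first
walker returned to $x$ exactly $f(x)-1$ times and the second arrived there
at most once, so $e(x)\le f(x)\le k$.

Now follow the walk from $y$, with all instructions restored, until it has
first visited some site $z$ more than $f(z)$ times. This happens no later
than its $(k+1)$st visit to $x$, so $z\in B$. Every instruction read until
then is among those counted by $f$. The number of visits to $z$ is thus at
most $e(z)+\ind_{\{z=y\}}\le f(z)$, a contradiction.

For (b), if $w(x)=\infty$, then $\ell^x(z)=\infty$ for all $z$, and (a)
gives $w\equiv\infty$. This shift-invariant event has probability zero or
one. If it has probability one, then $X$ visits $0$, and hence every site,
infinitely often. Otherwise $\ell^0\le w<\infty$ almost surely.
\end{proof}

We next show that a transient walk with long jumps misses a positive
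fraction of the sites.

\begin{lemma}\label{lem:holes}
Suppose that $X$ is transient and $\EE|Y|=\infty$. There is
$\eta_0\in(0,1/2)$ such that, for every continuous $F\ge0$ on $\RR$ with
$F(x)=O(x^{-2})$, almost surely
\[
 \limsup_{r\to\infty}\frac1r\sum_{x:\,\ell^0(x)>0}F(x/r)
 \le(1-\eta_0)\int_\RR F .
\]
\end{lemma}

\begin{proof}
Let $I=\{1,\ldots,k\}$. Let $N_{\rm in}$ count the first instructions
outside $I$ that point into $I$, and let $N_{\rm out}$ count the first
instructions in $I$ that point out of $I$. These are independent sums of
independent indicators, and both have mean $\EE\min(|Y|,k)$. By symmetry,
each indicator in $N_{\rm in}$ has mean at most $1/2$. Hence the variance
of $N_{\rm in}$ tends to infinity with $k$, and the central limit theorem
gives $\PP(N_{\rm out}-N_{\rm in}>b)\to1/2$ for every fixed $b$. Call $I$
\emph{blocked} if
\[
 N_{\rm out}>N_{\rm in}+w(0)+w(k+1)+1 .
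\]
Since $w$ is stationary and finite, we can fix $k$ so that $I$ is blocked
with probability at least $1/3$.

If $X$ visits every site of $I$, then it leaves $I$ at least $N_{\rm out}$
times. By Lemma \ref{lem:domination}(a), it enters $I$ at most
$N_{\rm in}+w(0)+w(k+1)$ times. Exits outnumber entrances by at most one,
so a blocked interval contains an unvisited site. Apply the ergodic theorem
to the translates of $I$ by $k\ZZ$. Almost surely, for all real $b<b'$, the
proportion of unvisited sites in $[br,b'r]$ has lower limit at least
$\eta_0:=1/(3k)$ as $r\to\infty$. Approximating $F$ by step functions
completes the proof.
\end{proof}

\subsection{Estimates for the walk $S$}

We often use that $V(r)$ is nondecreasing and $V(r)/r^2$ is nonincreasing.
Truncation at $r$ and Kolmogorov's inequality give
\begin{equation}\label{eq:kolmogorov}
 \PP\Bigl(\max_{j\le n}|S_j|>r/2\Bigr)\le 5nV(r)/r^2 .
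\end{equation}

\begin{lemma}\label{lem:confinement}
For every $C_0$ there is $c_0>0$ such that, for all large integers $r$ with
$V(r)\le C_0r$,
\[
 \PP\Bigl(\max_{j\le10r}|S_j|\le r\Bigr)\ge c_0 .
\]
\end{lemma}

\begin{proof}
Split the $10r$ steps into $k$ groups of nearly equal size. By
\eqref{eq:kolmogorov}, we can choose $k=k(C_0)$ so that the partial sums
within a group stay in $[-r/2,r/2]$ with probability at least $1/2$. By
symmetry, with conditional probability at least $1/4$ this occurs and the
total of the group is zero or points from the current position towards the
origin. At the origin either direction may be used. If all groups behave in
this way, then $|S|\le r/2$ at the end of each group and $|S|\le r$
throughout. So $c_0=4^{-k}$ works.
\end{proof}

Put
\[
 g_m:=\frac{2^m}{V(2^m)},\qquad \theta_m:=\frac{4^m}{V(2^m)},\qquad
 \psi(\xi):=1-\EE\cos(\xi Y).
\]
Thus $\theta_m\le\theta_{m+1}\le4\theta_m$, and \eqref{eq:criterion} is
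equivalent to $\sum_mg_m=\infty$.

Suppose that the tail of $|Y|$ is regularly varying with index $-\alpha$,
where $0<\alpha\le1$. By Karamata's theorem and Potter's bounds
\cite[Chapter 1]{BGT}, $V$ is regularly varying with index $2-\alpha$, and
\begin{equation}\label{eq:karamata}
 \EE[Y^2;|Y|\le r]\ge cV(r)\quad(r\text{ large}),\qquad
 V(s)\le CV(r)\sqrt{s/r}\quad(1/5\le s\le r).
\end{equation}
Since $1-\cos x\le2\min(x^2,1)$ for all $x$, and $1-\cos x\ge x^2/3$ for
$|x|\le1$, it follows that
\begin{equation}\label{eq:psi}
 c\,\xi^2V(1/|\xi|)\le\psi(\xi)\le2\xi^2V(1/|\xi|)
 \qquad\text{for small }\xi\ne0.
\end{equation}
The Chung--Fuchs criterion \cite{Spitzer} says that $S$ is recurrent
exactly when $1/\psi$ is not integrable near $0$. By \eqref{eq:psi}, this
is equivalent to \eqref{eq:criterion}. Most of our work concerns the case
\begin{equation}\label{eq:H}
 \PP(|Y|>r)\text{ is regularly varying with index }-\alpha\in[-1,0),
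 \qquad V(r)/r\to\infty. \tag{H}
\end{equation}

For bounded $f$ on $\ZZ$, define
\begin{align*}
 Lf(x)&=f(x)-\EE f(x+Y),&
 \En(f)&=\sum_x\EE|f(x+Y)-f(x)|^2,\\
 \nabla f(x)&=\tfrac12\bigl(f(x+1)-f(x-1)\bigr),&
 \Delta f(x)&=\tfrac12\bigl(f(x+1)+f(x-1)\bigr)-f(x).
\end{align*}
With $\widehat f(\xi)=\sum_xf(x)e^{-i\xi x}$, the operator $L$ acts as
multiplication by $\psi$, and
$\En(f)=\pi^{-1}\int_{-\pi}^\pi\psi|\widehat f|^2$ for summable $f$.

We measure densities with a smooth kernel. Given $\eta>0$, choose a smooth
even function $\Phi$, supported in $[-1,1]$, equal to one near $0$ and
nonincreasing on $[0,\infty)$, such that
$\varphi(x):=(2\pi)^{-1}\int\Phi(\xi)e^{i\xi x}\,d\xi$ satisfies
\begin{equation}\label{eq:phi}
 \int_\RR\varphi=1,\qquad \int_\RR|\varphi|\le1+\eta .
\end{equation}
To construct it, start from $(2b)^{-1}\ind_{[-b,b]}*\ind_{[-b',b']}$ with
$0<b<b'<1/2$. By Cauchy--Schwarz and Plancherel, its inverse transform has
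$L^1$ norm at most $\sqrt{b'/b}$. Take $b'/b$ close to one and convolve
with a narrow smooth symmetric unimodal density, which does not increase
this norm.

For $x\in\ZZ$ and $m\ge0$, put $\varphi_m(x)=2^{-m}\varphi(2^{-m}x)$. By
Poisson summation, $\widehat\varphi_m(\xi)=\Phi(2^m\xi)$ on $[-\pi,\pi]$,
and in particular $\sum_x\varphi_m(x)=1$. The function
$\chi_m(\xi):=\Phi(2^m\xi)-\Phi(2^{m+1}\xi)$ is nonnegative and supported
in $\{c2^{-m}\le|\xi|\le2^{-m}\}$. Under \eqref{eq:H} and for large $m$,
define $h_m$ by $\widehat h_m=\chi_m/\psi$. Then
\begin{equation}\label{eq:band}
 Lh_m=\varphi_m-\varphi_{m+1}.
\end{equation}
Since $\mu$ need not be smooth, we control the differences of $h_m$ by a
probability measure rather than by an explicit function.

\begin{lemma}\label{lem:kernel}
Assume \eqref{eq:H}. For all large $m$ there is a probability measure
$\nu_m$ on $\ZZ$ such that, for all $i\ge0$,
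\begin{gather}
 |h_m|+2^m|\nabla h_m|+4^m|\Delta h_m|\le C\theta_m\nu_m,
 \qquad \nu_m\le C2^{-m},\label{eq:kernel}\\
 \sum_{|x|\ge2^i}\nu_m(x)\le C\frac{\theta_m}{\theta_i},\qquad
 \max_{|x|\ge2^i}\nu_m(x)\le C2^{-m}\frac{\theta_m}{\theta_i}.
 \label{eq:kernel-tail}
\end{gather}
If $h=\sum_{m'\le m<m''}h_m$ and $G=\sum_{m'\le m<m''}g_m$ with $m'$ large,
then
\begin{equation}\label{eq:energy}
 cG\le h(0)=\sup|h|\le CG,\qquad \En(h)\le CG.
\end{equation}
\end{lemma}

\begin{proof}
Put $\psi_m(\xi)=\EE[1-\cos(\xi Y);|Y|\le2^m]$. On the support of $\chi_m$,
\eqref{eq:karamata} gives $\psi_m\ge c/\theta_m$, and direct
differentiation gives $|\psi_m^{(k)}|\le2^{km}/\theta_m$ for $k\ge1$. The
$k$th derivative of $\chi_me^{-t\psi_m}$ is therefore at most
$C2^{km}e^{-ct/\theta_m}$ in absolute value for $0\le k\le4$. Let
$\kappa_m$ be the probability measure proportional to
$(1+2^{-m}|x|)^{-4}$. Four integrations by parts bound the inverse
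transform of $\chi_me^{-t\psi_m}$ by $Ce^{-ct/\theta_m}\kappa_m$. Applying
$\nabla$ or $\Delta$ multiplies the transform by $i\sin\xi$ or
$\cos\xi-1$, and improves this bound by a factor $2^{-m}$ or $4^{-m}$.

The function $e^{-t(\psi-\psi_m)}$ is the Fourier transform of a
probability measure $q_t$, the compound Poisson law formed from the jumps
larger than $2^m$. Since $1/\psi=\int_0^\infty e^{-t\psi}\,dt$, we obtain
\eqref{eq:kernel} with
\[
 \nu_m=\kappa_m*\bar q,\qquad
 \bar q=\frac c{\theta_m}\int_0^\infty e^{-ct/\theta_m}q_t\,dt .
\]
For $i\le m$, \eqref{eq:kernel-tail} is immediate. For $i>m$, truncation
and Chebyshev's inequality show that $\bar q$ gives mass at most
$C\theta_m/\theta_i$ to $\{|x|\ge2^{i-1}\}$. On that set, $\kappa_m$ has
mass at most $C8^{m-i}$ and is pointwise at most $C2^{-m}8^{m-i}$. As
$8^{m-i}\le\theta_m/\theta_i$, this proves \eqref{eq:kernel-tail}.

Finally, $\widehat h_m\ge0$, and \eqref{eq:psi} shows that
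$\int\chi_m/\psi$ is comparable to $2^{-m}\theta_m=g_m$. Together with
$0\le\sum_m\chi_m\le1$, this gives \eqref{eq:energy}.
\end{proof}

\section{Occupation estimates}\label{sec:occupation}

\subsection{An occupation identity}

Let $a_t$ be the indicator of the set of sites consumed at time $t$. Let
$u_t(x)$ count the departures from $x$ before time $t$ other than the
first, and let $v_t(x)$ be the sum of the signs of these $u_t(x)$ steps.
Thus $u_t$ and $v_t$ vanish wherever $a_t$ does, and $T_t=\sum_xu_t(x)$.
For bounded $f$, put
\begin{align*}
 M_t(f)&=\sum_{s<t}\bigl(1-a_s(X_s)\bigr)
        \bigl(f(X_{s+1})-f(X_s)+Lf(X_s)\bigr),\\
 D_t(f)&=\sum_{s<t}a_s(X_s)\bigl(f(X_{s+1})-f(X_s)\bigr)
        =\ip{v_t}{\nabla f}+\ip{u_t}{\Delta f}.
\end{align*}
Adding the increments of $f(X)$ gives
\begin{equation}\label{eq:identity}
 \ip{a_t}{Lf}=f(0)-f(X_t)+M_t(f)+D_t(f).
\end{equation}
This is the analogue of \cite[Lemma 3.1]{PQ}. It holds on every path, so it
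may be used with a random $f$.

When $f$ is deterministic, $M(f)$ is a martingale. Its predictable
quadratic variation never exceeds $\En(f)$, because no site has two first
departures. Burkholder's inequality \cite[Theorem 21.1]{Burkholder} gives,
for $p\ge2$ and every finite stopping time $\tau$,
\begin{equation}\label{eq:M-moments}
 \|M_\tau(f)\|_2^2\le\En(f),\qquad
 \|M_\tau(f)\|_p\le C\bigl(\En(f)^{1/2}+\sup|f|\bigr).
\end{equation}
Likewise, $\ip{v_t}f$ is a martingale with quadratic variation
$\ip{u_t}{f^2}$ for real $f$. The Burkholder--Davis--Gundy and Minkowski
inequalities give
\begin{equation}\label{eq:v-moments}
 \|\ip{v_\tau}f\|_p\le
 C\Bigl(\sum_yf(y)^2\|u_\tau(y)\|_p\Bigr)^{1/2}.
\end{equation}

We first record a bound that holds for every symmetric $\mu$.

\begin{lemma}\label{lem:tanaka}
For all integers $r\ge1$ and all $x$, we have
$\|u_{\zeta_r}(x)\|_2\le Cr$.
\end{lemma}

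\begin{proof}
We may assume that $|x|\le r$. Stop $X$ at $\zeta_r$ and, if the last jump
is longer than $3r$, shorten it to length $3r$. Every jump of that length
exits $[-r,r]$, so by symmetry the resulting process $\widetilde X$ is a
martingale. Thus $|\widetilde X_t-x|$ is a submartingale with values in
$[0,5r]$. Let $A$ be its increasing predictable part. Each
nearest-neighbor step counted by $u(x)$ increases $A$ by one, so
$u_{\zeta_r}(x)\le A_\infty$. Given the history at time $t$, the
conditional mean of $A_\infty-A_t$ is at most $5r$. Hence
\[
 \EE A_\infty^2\le2\,\EE\sum_t(A_{t+1}-A_t)(A_\infty-A_t)
 \le10r\,\EE A_\infty\le50r^2. \qedhere
\]
\end{proof}

\subsection{Occupation of a site in a short interval}

To count the departures from $x$, we apply \eqref{eq:identity} to the Green
function of the consumed interval containing $x$. That interval is known
only at the end of the time period, so \eqref{eq:M-moments} does not apply
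to its Green function. We follow \cite[Lemma 3.2]{PQ}: Fourier inversion
replaces the random function by deterministic waves, and the quantity to be
estimated reappears under a square root. For the nearest-neighbor signs,
Fourier inversion would cost a factor $\log\lambda$, and we use dyadic
chaining for that term instead.

\begin{proposition}\label{prop:interval}
Assume \eqref{eq:H}, and fix $p>2$ and $C_0\ge1$. Let $\lambda$ be a
deterministic function from $\ZZ$ to the positive integers such that
$\lambda(y)\le C_0\lambda(x)$ whenever $|y-x|\le\lambda(x)$. Let $\tau$ be
a stopping time with $\tau\le\zeta_r$ for some $r$. Suppose that at time
$\tau$, for every $x$, each of the intervals $[x-\lambda(x),x]$ and
$[x,x+\lambda(x)]$ contains a site that is not consumed. Then
\[
 \|u_\tau(x)\|_p\le C\sqrt{\lambda(x)V(\lambda(x))}\qquad(x\in\ZZ),
\]
where $C$ depends only on $\mu$, $p$ and $C_0$.
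\end{proposition}

\begin{proof}
Put $U(x)=\sqrt{\lambda(x)V(\lambda(x))}$ and
$A=\sup_y\|u_\tau(y)\|_p/U(y)$. Since $\zeta_r$ has all moments, $A$ is
finite. Fix $x$ and abbreviate $\lambda=\lambda(x)$, $U=U(x)$. By
\eqref{eq:H} we have $\lambda\le CU$, and the assumption on $\lambda$ gives
$U(y)\le CU$ for $|y-x|\le\lambda$.

If $x$ is not consumed at time $\tau$, put $f=0$. Otherwise, let
$x_-<x<x_+$ be the nearest sites that are not consumed. Let $f$ vanish
outside $(x_-,x_+)$ and be linear on $[x_-,x]$ and on $[x,x_+]$, with
\[
 f(x)=\frac{2(x-x_-)(x_+-x)}{x_+-x_-}.
\]
Then $0\le f\le2\lambda$ and $|\nabla f|\le2$. Moreover, $\Delta f(x)=-1$,
and $\Delta f$ vanishes elsewhere except at $x_\pm$, where $u_\tau=0$.
Hence $\ip{u_\tau}{\Delta f}=-u_\tau(x)$. Since $a_\tau=1$ on the support
of $f$, we have $La_\tau\ge0$ there. The symmetry of $\mu$ therefore gives
$\ip{a_\tau}{Lf}=\ip{La_\tau}f\ge0$. In both cases, \eqref{eq:identity}
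yields
\begin{equation}\label{eq:u-pathwise}
 u_\tau(x)\le2\lambda+|M_\tau(f)|+|\ip{v_\tau}{\nabla f}|.
\end{equation}

We begin with $M_\tau(f)$. For $|\xi|\le\pi$, put
$s(\xi)=(|\xi|+1/\lambda)^{-1}$, which lies in $[1/5,\lambda]$. The bounds
$\sum f\le4\lambda^2$ and $\sum|\Delta f|\le2$ give
\[
 |\widehat f(\xi)|\le C\min(\lambda^2,\xi^{-2})\le Cs(\xi)^2
\]
for every possible choice of $x_\pm$. Let $\omega(y)$ equal one for
$|y-x|\le\lambda$, vanish for $|y-x|\ge2\lambda$, and be linear in between.
Put $e_\xi(y)=\omega(y)e^{i\xi y}$. Since $f=\omega f$, Fourier inversion
gives
\[
 M_\tau(f)=\frac1{2\pi}\int_{-\pi}^\pi\widehat f(\xi)M_\tau(e_\xi)\,d\xi .
\]
The deterministic function $e_\xi$ is bounded by one, has Lipschitz
constant at most $1/s(\xi)$, and is supported on at most $4\lambda$ sites.
Hence $\En(e_\xi)\le C\lambda V(s(\xi))/s(\xi)^2$. We apply Minkowski's
inequality and \eqref{eq:M-moments}, change variables from $|\xi|$ to $s$,
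and use \eqref{eq:karamata}. This gives
\begin{equation}\label{eq:fourier}
 \|M_\tau(f)\|_p\le C\int_{1/5}^\lambda
 \Bigl(\frac{\sqrt{\lambda V(s)}}s+1\Bigr)\,ds\le CU .
\end{equation}

It remains to bound the last term in \eqref{eq:u-pathwise}. The function
$\nabla f$ is constant on each of $(x_-,x)$, $\{x\}$ and $(x,x_+)$, and
$v_\tau(x_\pm)=0$. Thus
\[
 |\ip{v_\tau}{\nabla f}|\le6\max_J|\ip{v_\tau}{\ind_J}|,
\]
where $J$ ranges over the subintervals of $[x-\lambda,x+\lambda]$. For each
fixed $J$, \eqref{eq:v-moments} gives
$\|\ip{v_\tau}{\ind_J}\|_p\le C\sqrt{|J|AU}$. Every $J$ is a disjoint union
of dyadic intervals, with at most two of each length. At most
$3\lambda/2^l$ dyadic intervals of length $2^l$ lie in
$[x-\lambda,x+\lambda]$. Since $p>2$,
\[
 \|\ip{v_\tau}{\nabla f}\|_p
 \le C\sum_{l\ge0:\,2^l\le3\lambda}(\lambda/2^l)^{1/p}\sqrt{2^lAU}
 \le C\sqrt{\lambda AU}\le C\sqrt A\,U .
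\]
Combining this with \eqref{eq:u-pathwise} and \eqref{eq:fourier}, and
taking the supremum over $x$, we obtain $A\le C(1+\sqrt A)$. As $A$ is
finite, $A\le C$.
\end{proof}

\section{A density estimate}\label{sec:density}

Throughout this section we assume \eqref{eq:H} and fix $\eta\in(0,1/8]$ and
a kernel $\varphi$ satisfying \eqref{eq:phi}. We regard
$\ip{a_t}{\varphi_m(\cdot-x)}$ as the density of consumed sites around $x$
on the scale $2^m$. Since $\varphi$ is a Schwartz function, there are
integers $\Lambda\ge2$ and $d\ge1$ such that, for all $n\ge0$,
\begin{equation}\label{eq:Lambda-d}
 \sum_{|y|\ge(\Lambda-1)2^n}|\varphi_n(y)|\le\eta,\qquad
 \max_{|x|\le2^{n+1}}\sum_y|\varphi_{n+d}(y-x)-\varphi_{n+d}(y)|\le\eta .
\end{equation}

We now choose how long a consumed interval may become at distance $2^n$
from the origin. For large $n$, put
\[
 j(n)=\begin{cases}
 n-\lceil4\log_2(1/g_n)\rceil,&\alpha=1,\\
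 \lfloor\alpha n/3\rfloor,&\alpha<1,
 \end{cases}
\]
and
\[
 \lambda_n=\Lambda2^{j(n)},\qquad U_n=\sqrt{\lambda_nV(\lambda_n)},\qquad
 G_n=\sum_{j(n)\le m<n+d}g_m .
\]
If $\alpha=1$, then $r/V(r)$ is slowly varying, so
$g_m\le Cg_n2^{|n-m|/8}$ for all $m,n$. In both cases it follows that
$j(n)\to\infty$, $n-j(n)\to\infty$, $\lambda_n\le C\lambda_{n+1}$, and
\begin{equation}\label{eq:monotone}
 \lambda_i\le C\lambda_n,\qquad U_i\le CU_n\qquad(i\le n+2).
\end{equation}
We can also fix $p>2$ such that
\begin{equation}\label{eq:en}
 \varepsilon_n:=\frac{U_n}{\theta_n}+2^{n-j(n)}G_n^{p/2}
 \le C\bigl(g_n^2+2^{-cn}\bigr).
\end{equation}
Indeed, for $\alpha=1$ we have $2^{n-j(n)}\le2g_n^{-4}$,
$G_n\le Cg_n^{1/2}$ and $g_{j(n)}\ge cg_n^{3/2}$. Hence
$U_n\le C2^{j(n)}g_{j(n)}^{-1/2}\le C\theta_ng_n^{9/4}$, and $p=24$ works.
For $\alpha<1$ we have $U_n\le\lambda_n^{3/2}\le C2^{\alpha n/2}$,
$\theta_n\ge c2^{3\alpha n/4}$ and $G_n\le C2^{-(1-\alpha)j(n)/2}$, so any
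sufficiently large $p$ works.

Fix $K\ge1$ and consider integers $m_0<m_1$ with
\begin{equation}\label{eq:window}
 \sum_{m=m_0}^{m_1}g_m\le K .
\end{equation}
By \eqref{eq:en},
\begin{equation}\label{eq:Sigma}
 \Sigma:=\sum_{n=m_0}^{m_1}\varepsilon_n
 \le C\Bigl(K\sup_{m\ge m_0}g_m+2^{-cm_0}\Bigr),
\end{equation}
which tends to zero as $m_0\to\infty$, uniformly in $m_1$. Let $n(x)$ be
the least $n\ge m_0$ with $|x|\le2^n$. We call $x$ \emph{buried} at time
$t$ if every site within distance $\lambda_{n(x)}$ of $x$ is consumed at
time $t$. Define
\[
 \tau:=\inf\{t:|X_t|>2^{m_1}\text{ or some site is buried at time }t\},
\]
and let $\mathcal B$ be the event that some site is buried at time $\tau$.

\begin{proposition}\label{prop:density}
Suppose that \eqref{eq:window} holds and that $m_0$ is sufficiently large,
depending on $K$ but not on $m_1$. Then
\begin{gather}
 \|D_\tau(h_m)\|_2\le Cg_m^{3/2}\qquad(m\ge m_0),\label{eq:central}\\
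 \PP(\mathcal B)\le C\Sigma+
 \PP\Bigl(\sup_{m\ge m_0}\ip{a_\tau}{\varphi_m}>1-4\eta\Bigr),
 \label{eq:buried}
\end{gather}
where $C$ does not depend on $K$, $m_0$ or $m_1$.
\end{proposition}

\begin{proof}
Take $m_0$ so large that $\Sigma\le1$. In particular, $G_n\le1$ for
$m_0\le n\le m_1$.

We first check that Proposition \ref{prop:interval} applies. Choose an
integer $C_0$ with $\lambda_{n'}\le C_0\lambda_n$ whenever $|n-n'|\le1$,
and put $\lambda(x)=5C_0\lambda_{n(x)}$. For large $m_0$ we have
$\lambda(x)\le2^{n(x)}/4$, so $|y-x|\le\lambda(x)$ implies
$|n(y)-n(x)|\le1$. Suppose that $[x,x+\lambda(x)]$ or $[x-\lambda(x),x]$
were entirely consumed at time $\tau$. At most one site is consumed at each
step, so that interval would contain $2C_0\lambda_{n(x)}+1$ consecutive
sites already consumed at time $\tau-1$. Their midpoint would be buried at
time $\tau-1$, contrary to the definition of $\tau$. We conclude that
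\begin{equation}\label{eq:u-bound}
 \|u_\tau(y)\|_p\le CU_{n(y)},\qquad\text{and}\qquad
 u_\tau(y)=0\quad\text{if }n(y)>m_1 .
\end{equation}

Next we bound the effect of the nearest-neighbor steps on one translate of
$h_m$. Put
\[
 b_m(x)=\frac1{V(2^m)}\sum_y\nu_m(y-x)\|u_\tau(y)\|_p .
\]
By \eqref{eq:kernel}, we have $|\Delta h_m|\le C\nu_m/V(2^m)$ and
$(\nabla h_m)^2\le Cg_m\nu_m/V(2^m)$. The definition of $D$ and
\eqref{eq:v-moments} give
\begin{equation}\label{eq:D-bound}
 \|D_\tau(h_m(\cdot-x))\|_p\le C\Bigl(b_m(x)+\sqrt{g_mb_m(x)}\Bigr).
\end{equation}

Take $x=0$ and $m\ge m_0$. The set $\{y:n(y)=i\}$ has $\nu_m$-mass at most
$C\theta_m/\theta_i$. For $i>m_0$ this follows from
\eqref{eq:kernel-tail}, and for $i=m_0$ it holds because
$\theta_m\ge\theta_{m_0}$. Since $\theta_m/V(2^m)=g_m^2$, the bound
\eqref{eq:u-bound} gives
\[
 b_m(0)\le Cg_m^2\sum_{i=m_0}^{m_1}\frac{U_i}{\theta_i}\le Cg_m^2 .
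\]
Together with \eqref{eq:D-bound}, this proves \eqref{eq:central}.

For \eqref{eq:buried}, fix $m_0\le n\le m_1$ and $|x|\le2^{n+1}$, and write
$j=j(n)$. By \eqref{eq:monotone}, the sites with $n(y)\le n+2$ satisfy
$\|u_\tau(y)\|_p\le CU_n$. A site with $n(y)=i\ge n+3$ satisfies
$|y-x|\ge2^{i-2}$, so the sum over these sites is bounded as before. For
$m\ge j$ we obtain
\[
 b_m(x)\le C\Bigl(\frac{U_n}{V(2^m)}+g_m^2\Bigr)
 \le C\Bigl(g_j^{1/2}\,2^{-(m-j)/2}+g_m^2\Bigr),
\]
where we used $U_n\le Cg_j^{1/2}V(2^j)$ and \eqref{eq:karamata}. Hence the
sum of $b_m(x)$ over $j\le m<n+d$ is at most $CG_n^{1/2}$. Put
$h=\sum_{j\le m<n+d}h_m(\cdot-x)$. By \eqref{eq:D-bound} and
Cauchy--Schwarz, $\|D_\tau(h)\|_p\le CG_n^{1/2}$. By \eqref{eq:energy} and
\eqref{eq:M-moments}, the same bound holds for $\sup|h|$ and
$\|M_\tau(h)\|_p$. The identities \eqref{eq:band} and \eqref{eq:identity}
now give
\begin{equation}\label{eq:local}
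 \bigl\|\ip{a_\tau}{\varphi_{j}(\cdot-x)-\varphi_{n+d}(\cdot-x)}\bigr\|_p
 \le CG_n^{1/2}.
\end{equation}

Suppose that $\ip{a_\tau}{\varphi_m}\le1-4\eta$ for all $m\ge m_0$ and that
some site $y$ is buried at time $\tau$. Since $y$ is consumed, $n:=n(y)$
lies in $[m_0,m_1]$. Choose $x\in2^{j(n)}\ZZ$ with $|x-y|\le2^{j(n)}$, so
that $|x|\le2^{n+1}$. Every site within distance $(\Lambda-1)2^{j(n)}$ of
$x$ is consumed, and \eqref{eq:Lambda-d} gives
\[
 \ip{a_\tau}{\varphi_{j(n)}(\cdot-x)}\ge1-\eta,\qquad
 \ip{a_\tau}{\varphi_{n+d}(\cdot-x)}\le1-3\eta .
\]
The random variable in \eqref{eq:local} is therefore at least $2\eta$. For
each $n$ there are at most $C2^{n-j(n)}$ choices of $x$. By Markov's
inequality and a union bound, the event under consideration has probability
at most $C\sum_n2^{n-j(n)}G_n^{p/2}\le C\Sigma$. This proves
\eqref{eq:buried}.
\end{proof}

\section{Recurrence, transience and range}\label{sec:proofs}

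\subsection{Cauchy tails}

\begin{proof}[Proof of Theorem \ref{thm:cauchy}]
Suppose that $X$ is not recurrent. By Lemma \ref{lem:domination}, $w$ is
almost surely finite and $u_t\le w$ for all $t$. Write
$\zeta=\zeta_{2r}$. For every $k$, Lemma \ref{lem:tanaka} and
Cauchy--Schwarz give
\[
 \EE T_\zeta=\sum_{|x|\le2r}\EE u_\zeta(x)
 \le(4r+1)\Bigl(k+Cr\,\PP(w(0)>k)^{1/2}\Bigr).
\]
Letting first $r$ and then $k$ tend to infinity shows that
$\EE Z_\zeta^2=\EE T_\zeta=o(r^2)$. Thus $\PP(|Z_\zeta|>r)\to0$.

On the other hand, $R_\zeta\le4r+1\le10r$ and $|X_\zeta|>2r$. By
\eqref{eq:decomposition}, the event $\{\max_{j\le10r}|S_j|\le r\}$ implies
$|Z_\zeta|>r$. The hypothesis and Lemma \ref{lem:confinement} show that
this event has probability at least $c_0$ for infinitely many integers $r$,
a contradiction.

Finally, $V(r)=\int_0^r2s\,\PP(|Y|>s)\,ds$, so $\PP(|Y|>r)=O(1/r)$ implies
$V(r)=O(r)$.
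\end{proof}

\subsection{Regularly varying tails}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
If $\alpha>1$, then $\EE|Y|<\infty$, so $S$ is recurrent and $V(r)=O(r)$.
If $\alpha\le1$, we saw after \eqref{eq:psi} that $S$ is recurrent exactly
when \eqref{eq:criterion} holds. Whenever $\liminf V(r)/r<\infty$, the
sequence $g_m$ does not tend to zero, so \eqref{eq:criterion} holds, and
$X$ is recurrent by Theorem \ref{thm:cauchy}. We may therefore assume
\eqref{eq:H}.

\smallskip
\emph{The case $\sum g_m<\infty$.}
Take $\eta=1/8$ and $K=1$. Let $m_0$ be large, so that
$\Gamma:=\sum_{m\ge m_0}g_m$ is small, and let $m_1>m_0$ be arbitrary. The
function $a_\tau$ has finite support, so $\ip{a_\tau}{\varphi_{m}}\to0$ as
$m\to\infty$. Apply \eqref{eq:identity} to $\sum_{m\le i<m'}h_i$ and let
$m'\to\infty$. By \eqref{eq:band} and \eqref{eq:energy},
\begin{equation}\label{eq:sup-density}
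 \sup_{m\ge m_0}\ip{a_\tau}{\varphi_m}
 \le C\Gamma+\sum_{i\ge m_0}|D_\tau(h_i)|
 +2\sup_{m\ge m_0}\Bigl|\sum_{m_0\le i<m}M_\tau(h_i)\Bigr| .
\end{equation}
The middle term has mean at most $C\Gamma$ by \eqref{eq:central}. For the
last term, \eqref{eq:energy} and \eqref{eq:M-moments} give
\[
 \EE\Bigl|\sum_{m\le i<m'}M_\tau(h_i)\Bigr|^4
 \le C\Bigl(\sum_{m\le i<m'}g_i\Bigr)^2\qquad(m_0\le m<m').
\]
For arbitrary random variables, such a bound on the sums over all intervals
of indices implies that the largest absolute partial sum exceeds $b$ with
probability at most $C\Gamma^2/b^4$ \cite[Theorem 10.2]{Billingsley}. Hence
the left side of \eqref{eq:sup-density} exceeds $1/2=1-4\eta$ with
probability at most $C\Gamma$. By \eqref{eq:buried} and \eqref{eq:Sigma},
\[
 \PP(\mathcal B)\le C\bigl(\Gamma+2^{-cm_0}\bigr),
\]
uniformly in $m_1$. Fix $m_0$ so that the right side is at most $1/2$.

If $X$ were recurrent, the origin would be buried at some finite time. For
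all sufficiently large $m_1$ this time would precede $\zeta_{2^{m_1}}$, and
$\mathcal B$ would occur. Thus $\PP(\mathcal B)$ would tend to one as
$m_1\to\infty$. So $X$ is not recurrent, and by Lemma
\ref{lem:domination}(b) it is transient.

\smallskip
\emph{The case $\sum g_m=\infty$.}
Here $\alpha=1$, and \eqref{eq:H} implies $\EE|Y|=\infty$. Suppose that $X$
is transient. Take $\eta_0$ from Lemma \ref{lem:holes} and put
$\eta=\eta_0/5$. By \eqref{eq:phi}, the positive part $\varphi^+$ has
integral at most $1+\eta/2$. The lemma gives, almost surely,
\[
 \limsup_{m\to\infty}\ \sup_{t\ge0}\ \ip{a_t}{\varphi_m}
 \le(1-5\eta)(1+\eta/2)<1-4\eta .
\]
Fix a large constant $G$. For each $m_0$, let $m_1$ be the least integer
with $\sum_{m_0\le m<m_1}g_m\ge G$. For large $m_0$, \eqref{eq:window}
holds with $K=G+2$. The last display, \eqref{eq:Sigma} and
\eqref{eq:buried} show that $\PP(\mathcal B)\to0$ as $m_0\to\infty$.

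Put $h=\sum_{m_0\le m<m_1}h_m$. By \eqref{eq:band} and \eqref{eq:identity},
\begin{equation}\label{eq:final}
 h(0)=\ip{a_\tau}{\varphi_{m_0}-\varphi_{m_1}}
      +h(X_\tau)-M_\tau(h)-D_\tau(h).
\end{equation}
We bound the four terms on the right as $m_0\to\infty$. The first is at
most $3$ for large $m_0$, by \eqref{eq:phi}. Outside $\mathcal B$ we have
$|X_\tau|>2^{m_1}$, so Lemma \ref{lem:kernel} gives
\[
 |h(X_\tau)|\le C\sum_{m_0\le m<m_1}g_m\frac{\theta_m}{\theta_{m_1}}
 \le C\sup_{m\ge m_0}g_m\longrightarrow0 .
\]
Here we used that $r^2/V(r)$ is regularly varying with index one. Next,
$\|M_\tau(h)\|_2\le C\sqrt G$ by \eqref{eq:energy} and
\eqref{eq:M-moments}. Finally, \eqref{eq:central} gives
$\|D_\tau(h)\|_2\le CK\sup_{m\ge m_0}g_m^{1/2}\to0$. For large $m_0$, the
right side of \eqref{eq:final} is therefore at most $4+C\sqrt G$ with
positive probability. The left side is at least $cG$ by \eqref{eq:energy}.
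The constants do not depend on $G$, so a sufficiently large $G$ gives a
contradiction. By Lemma \ref{lem:domination}(b), $X$ is recurrent.
\end{proof}

\subsection{The range}

\begin{proof}[Proof of Proposition \ref{prop:range}]
Let $\rho_N$ be the first time at which $R_t=N$. We show that $\rho_N$ is
of order $N^2$ in probability.

For the upper bound, let $A\ge1$ be an integer, and put $r=AN$ and
$\zeta=\zeta_r\wedge\rho_N$. The function $u_\zeta$ is supported on at most
$N$ sites of $[-r,r]$. Cauchy--Schwarz and Lemma \ref{lem:tanaka} give
\[
 \EE T_\zeta\le\Bigl(N\sum_{|x|\le r}\EE u_\zeta(x)^2\Bigr)^{1/2}
 \le CA^{3/2}N^2 .
\]
The martingale $\widetilde X$ from the proof of that lemma satisfies
$\EE\widetilde X_\zeta^2\le\EE T_\zeta+NV(3r)\le CA^{3/2}N^2$. Since
$|\widetilde X_{\zeta_r}|>r$, we obtain
$\PP(\zeta_r\le\rho_N)\le CA^{-1/2}$. By Markov's inequality for $T_\zeta$,
with probability at least $1-CA^{-1/2}$ we have
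\begin{equation}\label{eq:range-upper}
 \rho_N\le N+A^2N^2\qquad\text{and}\qquad\max_{t\le\rho_N}|X_t|\le AN .
\end{equation}

For the lower bound, fix $k\ge1$ and put $r=\lfloor N/(10k)\rfloor$. Divide
the first $10kr$ steps of $S$ into $k$ blocks of length $10r$. By Lemma
\ref{lem:confinement}, for large $N$, with probability at least
$1-(1-c_0)^k$ there is a block during which $S$ stays within distance $r$
of its value at the start of the block. The corresponding $10r$ first
departures are made from distinct sites, so two of these sites are at
distance at least $10r-1$. By \eqref{eq:decomposition}, the process $Z$
then varies by at least $8r-1$, and $\max_{t\le\rho_N}|Z_t|\ge3r$. A simple
random walk reaches distance $3r$ within $\varepsilon N^2$ steps with
probability at most $C\varepsilon k^2$. Therefore
\begin{equation}\label{eq:range-lower}
 \limsup_{N\to\infty}\PP(\rho_N\le\varepsilon N^2)
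 \le(1-c_0)^k+C\varepsilon k^2,
\end{equation}
which is arbitrarily small if we choose first $k$ large and then
$\varepsilon$ small.

Since $R_n\ge N$ exactly when $\rho_N\le n$, the bounds
\eqref{eq:range-lower} and \eqref{eq:range-upper} give the tightness of
$R_n/\sqrt n$ and of $\sqrt n/R_n$, respectively. Finally, take $N$ to be a
large multiple of $\lceil\sqrt n\rceil$. Then $n\le\rho_N$ with probability
close to one, and the second part of \eqref{eq:range-upper} gives the
tightness of $\max_{t\le n}|X_t|/\sqrt n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHR}
O. Angel, M. Holmes and A. Ram\'irez,
\emph{Balanced excited random walk in two dimensions},
Ann. Probab. \textbf{51} (2023); arXiv:2110.15889.

\bibitem{AH}
O. Angel and A. E. Holroyd,
\emph{Recurrent rotor-router configurations},
J. Comb. \textbf{3} (2012), 185--194.

\bibitem{BKS}
I. Benjamini, G. Kozma and B. Schapira,
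\emph{A balanced excited random walk},
C. R. Math. Acad. Sci. Paris \textbf{349} (2011), 459--462.

\bibitem{Billingsley}
P. Billingsley,
\emph{Convergence of Probability Measures}, 2nd ed., Wiley, 1999.

\bibitem{BGT}
N. H. Bingham, C. M. Goldie and J. L. Teugels,
\emph{Regular Variation}, Cambridge University Press, 1987.

\bibitem{BL}
B. Bond and L. Levine,
\emph{Abelian networks I. Foundations and examples},
SIAM J. Discrete Math. \textbf{30} (2016), 856--874.

\bibitem{Burkholder}
D. L. Burkholder,
\emph{Distribution function inequalities for martingales},
Ann. Probab. \textbf{1} (1973), 19--42.

\bibitem{DP}
B. Davis and J. Peterson,
\emph{Excited random walks with non-nearest neighbor steps},
J. Theoret. Probab. \textbf{30} (2017), 1255--1284.

\bibitem{DKL}
R. Durrett, H. Kesten and G. Lawler,
\emph{Making money from fair games},
in Random Walks, Brownian Motion, and Interacting Particle Systems,
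Birkh\"auser, 1991, 255--267.

\bibitem{PQ}
Y. Peres and S. Qin,
\emph{Transience of a balanced excited random walk with vertical motion on
return visits}, arXiv:2611.41119 (2026).

\bibitem{PSS}
Y. Peres, B. Schapira and P. Sousi,
\emph{Martingale defocusing and transience of a self-interacting random
walk}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{52} (2016),
1009--1022.

\bibitem{Qin}
S. Qin,
\emph{Recurrence and range of the balanced excited random walk $M(2,1,2)$},
arXiv:2609.30045 (2026).

\bibitem{RS}
O. Raimond and B. Schapira,
\emph{Random walks with occasionally modified transition probabilities},
Illinois J. Math. \textbf{54} (2010), 1213--1238.

\bibitem{Spitzer}
F. Spitzer,
\emph{Principles of Random Walk}, 2nd ed., Springer, 1976.

\bibitem{Wilson}
D. B. Wilson,
\emph{Generating random spanning trees more quickly than the cover time},
Proc. 28th ACM Symposium on Theory of Computing (1996), 296--303.

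\end{thebibliography}

\end{document}
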